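\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\g}{\mathfrak{g}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Open Algebras and the Antibracket:\\
Existence of $\Delta$ and the Nambu Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Batalin-Vilkovisky (BV) method \cite{BV} is organized around a single odd
nilpotent operator $\Delta$. Alfaro and Damgaard traced this operator to the
Schwinger-Dyson equations, which express the freedom to shift the variables of
the path integral, and then replaced the shifts by an open algebra of
transformations \cite{AD}. The resulting operator has higher order, and
Koszul's construction \cite{Koszul} draws from it a tower of antibrackets and a
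master equation \cite{BDA}. The lectures \cite{Alfaro} describe this development
and add an application: Nambu's Jacobian bracket \cite{Nambu} is the third
antibracket of a cubic $\Delta$. They also propose that the most general Nambu
bracket, with its identities, comes from a nilpotent $\Delta$.

Two questions remain. The first is {\em which open algebras have such an
operator}. In \cite{AD,Alfaro} it is taken over from the Hamiltonian BRST
charge, whose standard construction assumes regular constraints \cite{FHST}.
Laurent-Gengoux, Lavau and Strobl \cite{LLS} removed regularity. They obtain the
tower, under the name of Lie $\infty$-algebroid, whenever the generators have a
resolution by vector bundles of finite rank. This holds locally for analytic
generators, but can fail for smooth ones. The general constructions
\cite{LGL,FJ} allow infinitely many antifields at a single level of
reducibility. It was also noticed in \cite{LLS} that a tower with finitely many
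antifields in all gives a Leibniz product, which obeys the Jacobi identity but is
not antisymmetric. A passage in the opposite direction is known for Leibniz
algebras, where there are no fields \cite{Lavau,KS}, and for special cases such
as Courant algebroids \cite{Roytenberg}.

The second question is {\em whether the fundamental identity}
\cite{Filippov,Takhtajan} {\em of the Nambu bracket is a nilpotency condition}.
The usual operators give at most the totally antisymmetrized Jacobi identity,
which is weaker \cite{AI}. The classical complexes which do encode the
fundamental identity \cite{DT,MV} use cochains that are not totally
antisymmetric, and so do not give an operator on antifields.

Here we answer both questions. A nilpotent $\Delta$ with finitely many
antifields at each level exists if and only if the generators carry a Leibniz
product, possibly on an inverse limit of bundles (Theorem 1). No regularity,
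analyticity or resolution is needed. In particular every Leibniz algebroid, and
hence every smooth Nambu-Poisson manifold, has such an operator. Furthermore, for
any $n$-vector we write an explicit $\Delta$ of order $n$, with finitely many
antifields, whose $n$-th antibracket gives the Nambu bracket and whose square
vanishes exactly when the fundamental identity holds (Theorem 2).

In section 2 we recall the form of $\Delta$. In section 3 we prove the existence
criterion. In section 4 we turn to the Nambu bracket, and section 5 contains our
conclusions. Signs and the computation of $\Delta^2$ are left to an appendix.

\section{The $\Delta$-operator of an Open Algebra}

This section only collects known ingredients, in the form in which we shall use
them.

The fields $\phi^A$ are coordinates on a smooth finite-dimensional manifold $M$
with a smooth positive measure $\mu$. The transformations are generated by vector
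fields $u_a=u_a^A\partial_A$. In invariant terms we have a vector bundle $E_1$ of
finite rank and a bundle map $\rho:E_1\to TM$. The antifields $\phi^*_a$ are a
local frame of $E_1$, and $u_a=\rho(\phi^*_a)$. The $u_a$ need not be
independent, and their rank may jump.

Relations among the generators call for more antifields. Those of {\em level}
$k$ have ghost number $-k$ and Grassmann parity $k$, and form a local frame of a
bundle $E_k$. We put $\rho=0$ on $E_k$ for $k\geq2$. Functions which are
polynomial in the antifields are sections of the graded symmetric algebra of
$E=\oplus_kE_k$. Sections of $E$ are written $x,y$, and those of $E_1$ are
written $\alpha,\beta$.

The structure functions are given by graded symmetric brackets $\ell_r$,
$r\geq1$, which lower the total level by one. Thus $\ell_1=0$ on $E_1$. They are
linear over functions for $r\neq2$, and
\beq
\ell_2(x,fy)=f\ell_2(x,y)+\rho(x)(f)\,y~, \label{leib}
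\eeq
\beq
\rho\,\ell_1=0~,\qquad \rho\,\ell_2(\alpha,\beta)=[\rho\alpha,\rho\beta]~.
\label{anchor}
\eeq
Write $\ell(x_I)$ for the bracket of the $x_i$ with $i\in I$. Define $\Delta f=0$
for functions of the fields alone, and
\beq
\Delta(x_1\cdots x_p)=\sum_{I\neq\emptyset}\pm\,\ell(x_I)\,x_{I^c}
+\sum_i\pm\,(\dv\rho x_i)\;x_1\cdots\widehat{x_i}\cdots x_p~, \label{Delta}
\eeq
where the divergence refers to $\mu$. If $U^l_{i_1\cdots i_r}$ are the components
of $\ell_r$ in a frame, this reads
\beq
\Delta=(u_a^A\partial_A+\dv u_a)\frac{\partial}{\partial\phi^*_a}
+\sum_{r\geq1}\frac{1}{r!}\,\phi^*_l\,U^l_{i_1\cdots i_r}
\frac{\partial}{\partial\phi^*_{i_r}}\cdots\frac{\partial}{\partial\phi^*_{i_1}}~.
\label{local}
\eeq
This is the operator of \cite{AD,Alfaro}, written with left derivatives and for
generators that may be reducible.\footnote{A classical Hamiltonian charge for the
constraints $u_a^Ap_A$ may also contain terms that are nonlinear in the momenta.
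Its linear part is then nilpotent by itself, so such terms do not affect the
question of existence.} The divergence term is familiar from Lie algebroids
\cite{Xu}. It allows the measure to be non-invariant.

For $F(\phi)$ of compact support, $\Delta(\phi^*_aFe^{iS/\hbar})$ is a total
divergence. Its integral gives the Schwinger-Dyson equations
\beq
\Big\langle u_aF+F\,\dv u_a+\frac{i}{\hbar}F\,u_aS\Big\rangle=0~. \label{SD}
\eeq
The antibrackets $\Phi^r(F_1,\ldots,F_r)=[\ldots[\Delta,F_1],\ldots,F_r]1$
satisfy
\beq
\Phi^2(\alpha,F)=\rho(\alpha)F~,\qquad
\Phi^r(x_1,\ldots,x_r)=\ell_r(x_1,\ldots,x_r)\quad(r\geq2)~. \label{Phi}
\eeq

Equations (\ref{leib}) and (\ref{anchor}) alone imply (see the Appendix)
\beq
\Delta^2(x_1\cdots x_p)=\sum_{I\neq\emptyset}\pm\,\Jac(x_I)\,x_{I^c}~,\qquad
\Jac(x_1,\ldots,x_r)=\sum_{I\neq\emptyset}\pm\,\ell(\ell(x_I),x_{I^c})~,
\label{square}
\eeq
and that $\Jac$ is linear over functions. So $\Delta^2=0$ if and only if
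$\Jac=0$, which says that $E$ is a Lie $\infty$-algebroid. We call $\Delta$
{\em of finite type} if every $E_k$ has finite rank. When $\rho=0$ the levels
play no role in these formulas, and parities are enough.

\section{Existence of the $\Delta$-operator}

In this section we find when given generators $(E_1,\rho)$ can be completed to a
nilpotent operator of finite type.

\subsection{Leibniz towers}

Consider bundles of finite rank and surjective bundle maps
$E_1=A_1\leftarrow A_2\leftarrow\cdots$. Let $\g$ be the space of sequences
$X=(X_1,X_2,\ldots)$ of sections which project onto one another. We speak of a
{\em Leibniz tower} over $(E_1,\rho)$ if $\g$ has a bilinear product with
\begin{align}
X\circ(Y\circ Z)&=(X\circ Y)\circ Z+Y\circ(X\circ Z)~, \label{L1}\\
X\circ(fY)&=f\,X\circ Y+\rho(X_1)(f)\,Y~, \label{L2}
\end{align}
which is local in the following sense. For each $k$ there is a $q$ such that
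$(X\circ Y)_k$ depends only on $Y_k$ and, pointwise, on the $q$-jet of $X_q$. If
all the $A_k$ equal $E_1$, this is a Leibniz algebroid whose product is a
differential operator. Putting $fZ$ in place of $Z$ in (\ref{L1}) gives
\beq
\rho\big((X\circ Y)_1\big)=[\rho X_1,\rho Y_1]~. \label{L3}
\eeq

Let ${\cal U}\subset M$ be the open set where $\rho$ attains its maximal rank
$r_0$.

\begin{theorem}
The generators $(E_1,\rho)$ are the first level of a nilpotent
$\Delta$-operator of finite type if and only if there is a Leibniz tower over
them. In that case $\Delta$ can be chosen so that
\beq
\cdots\stackrel{\ell_1}{\longrightarrow}E_3\stackrel{\ell_1}{\longrightarrow}E_2
\stackrel{\ell_1}{\longrightarrow}E_1\stackrel{\rho}{\longrightarrow}TM
\label{seq}
\eeq
is exact at every $E_k$, over each point of ${\cal U}$.
\end{theorem}

The last statement says that on ${\cal U}$ the antifields account for exactly the
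relations among the generators, the relations among these, and so on.

Necessity follows from a derived bracket \cite{YKS}, used in \cite{LLS} for
towers of finite length. Introduce ghosts of degree $k$ dual to $E_k$. A Lie
$\infty$-algebroid of finite type is the same as a derivation $Q$ of degree one
of the ghost algebra with $Q^2=0$ \cite{LLS}. On functions $Qf=\eta^au_af$, where
the $\eta^a$ are the ghosts of degree one.

Let $\g$ consist of the derivations of degree $-1$. They annihilate functions.
Let $X_k$ be the restriction of $X$ to the subalgebra generated in degrees
$\leq k$. It is a section of a bundle $A_k$ of finite rank, and $A_1=E_1$. Put
\beq
X\circ Y=[[Q,X],Y]~.
\eeq
From $Q^2=0$ we get $[[Q,X],[Q,Y]]=[Q,X\circ Y]$, which gives (\ref{L1}).
Equation (\ref{L2}) follows from $[Q,X]f=\rho(X_1)f$. Finally, $[Q,X]$ has degree
zero, so it preserves the subalgebra generated in degrees $\leq k$, and there it
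depends only on the 1-jet of $X_{k+1}$. We have a Leibniz tower.

The rest of this section proves the converse. As in Tate's construction
\cite{Tate}, we shall add antifields to cancel each obstruction that appears. The
difficulty is that a new antifield $e$ needs a bracket $\ell_2(\alpha,e)$. The
relations we introduce must therefore be stable under the generators, and there
is no general reason why finitely many smooth relations should lie in a finitely
generated stable module. We avoid the problem by using only bundles on which $\g$
acts.

\subsection{Covariant bundles}

Put ${\cal J}_q=J^qA_q$, the bundle of $q$-jets of sections of $A_q$. Let $jX$ be
the jet of $X_q$, and let $\pi:{\cal J}_q\to E_1$ be the projection. The index
$q\geq1$ is always taken large enough for the formula at hand.

A bundle $V$ of finite rank is {\em covariant} if $\g$ acts on its sections by
operators $L_X$ which depend pointwise only on $jX$, for some $q$, and satisfy
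\beq
L_X(fv)=fL_Xv+\rho(X_1)(f)\,v~,\qquad [L_X,L_Y]=L_{X\circ Y}~. \label{cov}
\eeq
Each $A_k$ is covariant by (\ref{L1}) and (\ref{L2}). So is $TM$, with the Lie
derivative along $\rho X_1$, by (\ref{L3}). Sums, duals, tensor products and
invariant subbundles of covariant bundles are covariant. The same holds for jet
bundles, since $L_X$ generates a local flow of automorphisms of $V$ and this flow
acts on jets. One has $L_Xj^pv=j^pL_Xv$.

A multilinear operation is {\em covariant} if every $L_X$ acts on it as a
derivation. Examples are $\rho$, $\pi$, contractions and the taking of jets. By
(\ref{cov}), the bundle map ${\cal J}_q\otimes J^1V\to V$ which sends
$jX\otimes j^1v$ to $L_Xv$ is also covariant. It defines $L_\xi$ for any section
$\xi$ of ${\cal J}_q$, with $L_{fjX}=fL_X$. The $jX$ span the fibres of
${\cal J}_q$, so every $L_\xi$ commutes with covariant bundle maps.

We need one choice which is not covariant. A {\em splitting} $s$ is a family of
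bundle maps $s_q:E_1\to{\cal J}_q$ which project onto one another and obey
$\pi s_q=1$. Splittings exist, and any single $s_q$ extends to one. Define
\beq
\nabla_\alpha=L_{s\alpha}~.
\eeq
This operator is linear over functions in $\alpha$, obeys the Leibniz rule along
$\rho\alpha$, and commutes with covariant bundle maps.

The brackets will depend on $s$, and we shall carry all splittings along at once.
Since $\pi L_Xs=0$, the family $s+\varepsilon L_Xs$ is again a splitting. Call a
family $O_s$ of multilinear differential operators between covariant bundles
{\em uniform} if its coefficients are polynomials in a finite jet of one $s_q$,
and if
\beq
L_XO_s(v_1,\ldots,v_r)=\frac{d}{d\varepsilon}\Big|_{0}
O_{s+\varepsilon L_Xs}(v_1,\ldots,v_r)
+\sum_iO_s(v_1,\ldots,L_Xv_i,\ldots,v_r)~. \label{unif}
\eeq
Covariant differential operators are uniform, and so is $s$ itself. By the chain
rule, sums and compositions of uniform operations are uniform. In particular
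$\nabla$ is uniform.

\begin{lemma}
Let $O_s:W\to V$ be a uniform family of bundle maps. There are a covariant bundle
$P$, a uniform section $z_s$ of $P$ whose values span each fibre as $s$ varies,
and a covariant bundle map $\widetilde O:P\otimes W\to V$ independent of $s$,
such that
\beq
O_s(w)=\widetilde O(z_s\otimes w)~. \label{factor}
\eeq
\end{lemma}

To prove this, let $O_s$ have degree at most $d$ in $j^ps_q$. At each point the
jets $j^ps_q$ fill an affine space modelled on $J^p{\rm Hom}(E_1,\ker\pi)$. Hence
the pairs $(1,j^ps_q)$ span a subbundle $H$ of
$\mathbb R\oplus J^p{\rm Hom}(E_1,{\cal J}_q)$. It is invariant, because
$L_X(1,j^ps_q)=(0,j^pL_Xs_q)$ is the difference of two such pairs. Take
\beq
P=S^dH~,\qquad z_s=(1,j^ps_q)^d~.
\eeq
Polynomials of degree at most $d$ on the affine space correspond bijectively to
linear functions on $P$, evaluated at $z_s$. This shows that the $z_s$ span $P$,
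and it defines $\widetilde O$. Since $L_Xz_s$ is the derivative of
$z_{s+\varepsilon L_Xs}$ at zero, eq.~(\ref{unif}) says that $\widetilde O$
commutes with $L_X$ on the sections $z_s\otimes w$. These generate all sections
over functions, so $\widetilde O$ is covariant.

\subsection{The first antibracket}

The product $\circ$ is not antisymmetric, and its antisymmetric part in general
violates (\ref{leib}). We correct it with $s$. Define covariant bundle maps
$B,\sigma:{\cal J}_q\otimes{\cal J}_q\to E_1$ by
\beq
B(jX,jY)=(X\circ Y)_1~,\qquad \sigma(\xi,\zeta)=B(\xi,\zeta)+B(\zeta,\xi)~.
\eeq
Then $B(\xi,jY)=L_\xi Y_1$, and $\rho\sigma=0$ by (\ref{L3}). If $\rho\pi\xi=0$,
the operator $L_\xi$ contains no derivative. Therefore
\beq
B(\xi,\zeta)\ \mbox{ depends on $\zeta$ only through $\pi\zeta$, if }\
\rho\pi\xi=0~. \label{fact}
\eeq
Now put
\beq
\ell_2(\alpha,\beta)=\nabla_\alpha\beta-\nabla_\beta\alpha
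-\tfrac12B(s\alpha,s\beta)+\tfrac12B(s\beta,s\alpha)~. \label{l2}
\eeq
This is antisymmetric and uniform, and it satisfies (\ref{leib}).

To check (\ref{anchor}), choose $X,Y$ with $X_1=\alpha$, $Y_1=\beta$, and let
$a=jX-s\alpha$. Since $\pi a=0$, eq.~(\ref{fact}) gives
$(X\circ Y)_1=\nabla_\alpha\beta+B(a,s\beta)$. We also have
$B(s\beta,a)=\nabla_\beta\alpha-B(s\beta,s\alpha)$. Together these yield
\beq
\ell_2(\alpha,\beta)=(X\circ Y)_1-\sigma\big(a+\tfrac12s\alpha,\,s\beta\big)~.
\eeq
Applying $\rho$, we get $\rho\ell_2(\alpha,\beta)=[\rho\alpha,\rho\beta]$.

We shall need one more property. If $\rho\beta=0$, then
$\nabla_\beta\alpha=B(s\beta,s\alpha)$ by (\ref{fact}), and so
\beq
\ell_2(\alpha,\beta)=\nabla_\alpha\beta-\tfrac12\sigma(s\alpha,s\beta)
\qquad(\rho\beta=0)~. \label{kernel}
\eeq

\subsection{The higher antibrackets}

We proceed level by level. Suppose that at stage $k$ we have the following:
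\begin{itemize}
\item[(a)] covariant bundles $E_1,\ldots,E_k$ and covariant bundle maps $\ell_1$
between them, all independent of $s$;
\item[(b)] uniform brackets on these bundles which obey (\ref{leib}) and
(\ref{anchor}), those with values above level $k$ being set to zero for the time
being;
\item[(c)] $\Jac=0$ on arguments of total level at most $k+1$, for every $s$;
\item[(d)] exactness of (\ref{seq}) on ${\cal U}$ at $E_1,\ldots,E_{k-1}$.
\end{itemize}
Stage 1 is provided by (\ref{l2}). Write $\delta:E_k\to E_{k-1}$ for $\ell_1$ if
$k\geq2$, and for $\rho$ if $k=1$, with $E_0=TM$.

\medskip\noindent{\em The obstruction.}
Let $W$ be the part of total level $k+2$ of the graded symmetric algebra of
$E_1\oplus\cdots\oplus E_k$. It is a covariant bundle of finite rank, and $\Jac$
is a uniform family of bundle maps $W\to E_k$. Let $w$ be a section of $W$. By
(c) and (\ref{square}), $\Delta^2w=\Jac(w)$, while $\Delta^2$ vanishes on
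$\Delta w$, which has level $k+1$. Hence
\beq
\Delta\,\Jac(w)=\Delta^2\Delta w=0~.
\eeq
For $k\geq2$ this says $\ell_1\Jac(w)=0$. For $k=1$ it says
$\dv\rho\,\Jac(w)=0$, and replacing $w$ by $fw$ gives $\rho\,\Jac(w)=0$. So
$\delta\,\Jac=0$ for every $s$. Lemma 1 now provides a covariant map
$\widetilde O:P\otimes W\to E_k$ with
\beq
\Jac(w)=\widetilde O(z_s\otimes w)~,\qquad \delta\,\widetilde O=0~. \label{obs}
\eeq
The second equation holds because the $z_s$ span $P$.

\medskip\noindent{\em The remaining relations.}
By (d), $\delta$ has a constant rank $r$ on ${\cal U}$. Cramer's rule gives a
covariant map $c$ from
\beq
K=\Lambda^{r_0}E_1\otimes\Lambda^{r_0}T^*M\otimes\Lambda^{r+1}E_k
\otimes\Lambda^rE_{k-1}^*
\eeq
to $E_k$, namely
\beq
c(a\otimes b\otimes e_0\wedge\cdots\wedge e_r\otimes\omega)
=b(\Lambda^{r_0}\rho\,a)\sum_{i=0}^r(-1)^i\,
\omega(\delta e_0,\ldots,\widehat{\delta e_i},\ldots,\delta e_r)\,e_i~.
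\eeq
Outside ${\cal U}$ the first factor vanishes. On ${\cal U}$, applying $\delta$ to
the sum gives the contraction of $\omega$ with
$\delta e_0\wedge\cdots\wedge\delta e_r=0$. Thus $\delta c=0$ everywhere.
Moreover $c$ maps onto $\ker\delta$ at each point of ${\cal U}$. To see this,
take $e_0\in\ker\delta$ and $\omega(\delta e_1,\ldots,\delta e_r)=1$, so that only
the term $i=0$ survives.

\medskip\noindent{\em The new antifields.}
Define
\beq
E_{k+1}=(P\otimes W)\oplus K~,\qquad \ell_1=\widetilde O\oplus c~.
\eeq
For $k=1$ add a third summand $S^2{\cal J}_q$, on which
$\ell_1(\xi\cdot\zeta)=\sigma(\xi,\zeta)$. The bundle $E_{k+1}$ has finite rank,
$\delta\ell_1=0$, and (a) and (d) hold at stage $k+1$.

There are two kinds of brackets with values in $E_{k+1}$. For arguments from
$E_1,\ldots,E_k$ of total level $k+2$, put
\beq
\ell_r(x_1,\ldots,x_r)=-\,z_s\otimes x_1\cdots x_r~. \label{new1}
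\eeq
When $r=2$ neither argument has level one, so this is consistent with
(\ref{leib}). For a section $e$ of $E_{k+1}$, put
\beq
\ell_2(\alpha,e)=
\begin{cases}
\nabla_\alpha e-\tfrac12\,s\alpha\cdot s(\ell_1e)~, & k=1~,\\[2pt]
\nabla_\alpha e~, & k\geq2~.
\end{cases} \label{new2}
\eeq
Both kinds are uniform and satisfy (b).

It remains to verify (c) up to total level $k+2$. On old arguments of total level
at most $k+1$, nothing has changed. On old arguments of total level $k+2$, the
only new term of $\Jac$ is $\ell_1\ell_r(x_1,\ldots,x_r)$. It cancels the old
value, by (\ref{obs}) and (\ref{new1}). A new argument $e$ occurs either alone,
where $\Jac(e)=\ell_1\ell_1e=0$, or together with one $\alpha$, where
\beq
\Jac(\alpha,e)=\ell_1\ell_2(\alpha,e)-\ell_2(\alpha,\ell_1e)~.
\eeq
Recall that $\nabla_\alpha$ commutes with $\ell_1$. For $k=1$ both terms equal
$\nabla_\alpha\ell_1e-\frac12\sigma(s\alpha,s\ell_1e)$, by (\ref{kernel}). For
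$k\geq2$ both equal $\nabla_\alpha\ell_1e$. Indeed, the only possible extra term
arises for $k=2$ from the first line of (\ref{new2}), and it contains
$\ell_1\ell_1e=0$.

This completes the induction. A bracket is never modified once its values have
been given a place, so any fixed $s$ yields brackets on all of $E$ with $\Jac=0$.
Theorem 1 is proved.

\section{Nambu Bracket and Antibracket}

Let $\Pi$ be an $n$-vector on $M$, with $n\geq3$, and put
$[G_1,\ldots,G_n]=\Pi(dG_1,\ldots,dG_n)$. One calls $\Pi$ a Nambu-Poisson tensor
if it obeys the fundamental identity \cite{Filippov,Takhtajan}
\beq
[[G_1,\ldots,G_n],H_1,\ldots,H_{n-1}]
=\sum_{i=1}^n[G_1,\ldots,[G_i,H_1,\ldots,H_{n-1}],\ldots,G_n]~. \label{FI}
\eeq
We first apply Theorem 1 to such tensors. Then we show that (\ref{FI}) is itself
a nilpotency condition.

\subsection{Schwinger-Dyson operator of the Nambu flows}

Take $E_1=\Lambda^{n-1}T^*M$ and $\rho\alpha=\Pi(\alpha\wedge\,\cdot\,)$. These
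generators span the Hamiltonian vector fields of Nambu mechanics. Ib\'a\~nez, de
Le\'on, Marrero and Padr\'on \cite{ILMP} proved that, for every Nambu-Poisson
tensor, the product
\beq
\alpha\circ\beta={\cal L}_{\rho\alpha}\beta+(-1)^n\,\Pi(d\alpha)\,\beta
\eeq
satisfies (\ref{L1}) and (\ref{L2}). It is a first order operator, so Theorem 1
applies.

{\em Every smooth Nambu-Poisson manifold therefore has a nilpotent
$\Delta$-operator of finite type, defined on all of $M$, which imposes the
Schwinger-Dyson equations} (\ref{SD}) {\em of its Hamiltonian flows.} The
sequence (\ref{seq}) is exact wherever $\Pi\neq0$, since the rank of $\rho$ is
$n$ at such points and zero elsewhere. By (\ref{Phi}),
\beq
\Phi^2(dG_1\wedge\cdots\wedge dG_{n-1},\,G_n)=[G_1,\ldots,G_n]~.
\eeq
Nothing has been assumed about the zeros of $\Pi$. For $n=2$ the cotangent Lie
algebroid does the same job with a single level of antifields.

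\subsection{The fundamental identity}

From now on $\Pi$ is arbitrary. The cubic operator of \cite{Alfaro} generalizes
to the contraction of forms with $\Pi$, whose square is the contraction with
$\Pi\wedge\Pi$. The vanishing of this square cannot be the reason for (\ref{FI}).
On $\mathbb R^{n+1}$ consider
\beq
\Pi=u_1\wedge\cdots\wedge u_n~,\qquad u_2=\partial_2+\phi^1\partial_{n+1}~,\qquad
u_a=\partial_a\quad(a\neq2)~. \label{example}
\eeq
Both $\Pi\wedge\Pi$ and the Schouten bracket of $\Pi$ with itself are zero. But
$[G,\phi^2,\ldots,\phi^n]=\partial_1G$ and $\partial_1$ does not preserve $\Pi$,
so (\ref{FI}) fails.

To see what is missing, fix $2n-1$ functions $G_i$. For a set $I$ of $n$ indices
define
\beq
T(I)={\rm sgn}(I,I^c)\,[[G_I],G_{I^c}]~,
\eeq
where the sign is that of the permutation which lists $I$ and then $I^c$. Let
$\chi_i(I)$ be $1$ for $i\in I$ and $0$ otherwise. Consider the conditions
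\beq
({\rm F}_k):\qquad \sum_IT(I)\,p(\chi(I))=0\quad
\mbox{for all $G_i$ and all polynomials $p$ of degree $\leq k$.}
\eeq
Condition $({\rm F}_0)$ is the totally antisymmetrized Jacobi identity. In terms
of the moments $m(C)=\sum_{I\supset C}T(I)$, condition $({\rm F}_k)$ says that
$m(C)=0$ for $|C|\leq k$. For $k\leq n-1$ it is enough to have this for $|C|=k$,
because $\sum_{i\notin C}m(C\cup\{i\})=(n-|C|)\,m(C)$.

\begin{lemma}
The fundamental identity is equivalent to $({\rm F}_{n-2})$.
\end{lemma}

This is a form of the description of the fundamental identity by representations
of the symmetric group \cite{FHSW,Tipton}. For $n=3$ it is also known from the
theory of membranes \cite{GNP}. The following proof is direct.

In the $i$-th term of (\ref{FI}), move the inner bracket to the first place. The
indices of $G_1,\ldots,\widehat{G_i},\ldots,G_n$ and those of the $H$'s have then
been interchanged as two blocks of length $n-1$. So (\ref{FI}) becomes
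\beq
T(R^c)=(-1)^{n-1}\sum_{I\supset R}T(I)\qquad\mbox{for all $R$ with }|R|=n-1~.
\label{FIT}
\eeq
The only $I$ disjoint from $R$ is $R^c$. Hence (\ref{FIT}) is the condition of
type $({\rm F}_k)$ for
\beq
p=\prod_{i\in R}(1-\chi_i)-(-1)^{n-1}\prod_{i\in R}\chi_i~.
\eeq
The leading terms cancel and $p$ has degree $n-2$. Thus $({\rm F}_{n-2})$ implies
(\ref{FI}).

Conversely, assume (\ref{FIT}). Let $|C|=l\leq n-2$, and suppose that the moments
of smaller sets vanish. Sum (\ref{FIT}) over all $R\supset C$. The left side gives
$\sum_IT(I)\prod_{i\in C}(1-\chi_i)=(-1)^lm(C)$. The right side gives
$(-1)^{n-1}(n-l)\,m(C)$. Since $n-l\geq2$, we get $m(C)=0$. Induction on $l$
proves the lemma.

\subsection{An operator of order $n$}

We need an operator whose square produces the weights $p(\chi)$. They are
supplied by derivatives in an auxiliary variable. Let $z$ be even and $\theta$
odd, and let ${\cal A}$ be the algebra spanned by $z^p$ and $\theta z^p$ with
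$p\geq1$. For $1\leq k\leq n-1$ define
\beq
N=z\partial_z~,\qquad
D=\begin{cases}
N^k~, & n\mbox{ even},\\
(\partial_\theta+\theta N)\,N^{k-1}~, & n\mbox{ odd}.
\end{cases}
\eeq
In both cases $D$ has parity $n$, and it preserves the degree in $z$. Give the
element $Ga$ of $C^\infty(M)\otimes{\cal A}$ the parity $\epsilon(a)+1$, and put
\beq
\ell_n(G_1a_1,\ldots,G_na_n)=(-1)^{\sum_i(n-i)\epsilon(a_i)}\,
[G_1,\ldots,G_n]\;D(a_1\cdots a_n)~. \label{ln}
\eeq
The sign comes from moving the $a$'s to the right of the $G$'s, which count as
odd. So (\ref{ln}) is graded symmetric. Its parity is $(n-1)+n$, which is odd for
every $n$. All other brackets are taken to be zero.

In the double bracket, permuting the $G$'s produces ${\rm sgn}(I,I^c)$, and the
signs from permuting the $a$'s disappear when these are put back in order. Hence
\beq
\Jac(G_1a_1,\ldots,G_{2n-1}a_{2n-1})
=\pm\sum_IT(I)\;D\,D_I(a_1\cdots a_{2n-1})~, \label{JD}
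\eeq
with an overall sign which does not depend on $I$. Here $D_I$ is $D$ acting only
on the factors $a_i$ with $i\in I$. Each of the $k$ derivations in $D_I$ is a sum
over $i$ of $\chi_i(I)$ times that derivation acting on $a_i$. So $D_I$ is a
polynomial of degree $k$ in the $\chi_i$, and $({\rm F}_k)$ implies $\Jac=0$.

For the converse, assume $\Jac=0$ and fix $C$ with $|C|=k$. Suppose first that $n$
is even. For $C'\subset C$ choose $a_i=z^2$ if $i\in C'$, and $a_i=z$ otherwise.
The outer $D$ in (\ref{JD}) contributes a nonzero factor, and we find
\beq
\sum_IT(I)\Big(n+\sum_{i\in C'}\chi_i\Big)^k=0~.
\eeq
Now use the polarization formula
\beq
\sum_{C'\subset C}(-1)^{|C\setminus C'|}\Big(n+\sum_{i\in C'}\chi_i\Big)^k
=k!\prod_{i\in C}\chi_i~. \label{polar}
\eeq
It gives $m(C)=0$.

If $n$ is odd, pick $l\in C$ and put $a_l=\theta z$. Choose the other $a_i$ as
before, with $C'\subset C\setminus\{l\}$. Since $\theta^2=0$, the odd derivation
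in $D_I$ can act only on $a_l$. The outer $D$ contributes a nonzero multiple of
$\theta$, and we find
\beq
\sum_IT(I)\,\chi_l\Big(n+\sum_{i\in C'}\chi_i\Big)^{k-1}=0~.
\eeq
Formula (\ref{polar}), with $k-1$ in place of $k$, again gives $m(C)=0$. In both
cases $\Jac=0$ is equivalent to $({\rm F}_k)$.

So far there are infinitely many antifields. But the tests just made involve only
powers of $z$ up to $h=2n-1+k$. Let $J^q$ be the bundle of $q$-jets of functions
on $M$, and take as antifields a frame of
\beq
{\cal E}=\bigoplus_{p=1}^{h}\big(z^pJ^{h-p}\oplus\theta z^pJ^{h-p}\big)~.
\eeq
For $a$ of degree $p$ in $z$, let $j(Ga)=a\,j^{h-p}G$, which is zero if $p>h$.

If the $a_i$ have degrees $p_i$, the image of (\ref{ln}) under $j$ involves the
jets of the $G_i$ up to order $h+1-(p_1+\cdots+p_n)$. This is at most $h-p_i$.
Therefore (\ref{ln}) induces a multilinear bundle map $\ell_n$ on ${\cal E}$, and
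$j$ preserves the brackets. Every jet at a point is the jet of a function, so
$({\rm F}_k)$ still implies $\Jac=0$. The converse also survives, because our
tests have degree at most $h$ and a jet includes the value of the function.

With $U^l_{i_1\cdots i_n}$ the components of this bundle map, define
\beq
\Delta_k=\frac1{n!}\,\phi^*_l\,U^l_{i_1\cdots i_n}(\phi)\,
\frac{\partial}{\partial\phi^*_{i_n}}\cdots
\frac{\partial}{\partial\phi^*_{i_1}}~. \label{Dk}
\eeq
This is (\ref{local}) with $\rho=0$. It is linear in $\Pi$, and no coordinates,
connection or measure enter its definition. The role of $dG$ in \cite{Alfaro} is
now played by $j(Gz)$. By (\ref{Phi}),
\beq
\Phi^n\big(j(G_1z),\ldots,j(G_nz)\big)=n^k\,j\big([G_1,\ldots,G_n]\,z^n\big)~,
\label{recover}
\eeq
with $\theta z^n$ in place of $z^n$ when $n$ is odd. Combining (\ref{square}) with
Lemma 2, we arrive at our second result.

\begin{theorem}
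Let $\Pi$ be any $n$-vector, $n\geq3$. The odd operator $\Delta_k$ of order $n$
involves finitely many antifields, and its $n$-th antibracket gives the bracket of
$\Pi$ through {\rm(\ref{recover})}. It is nilpotent if and only if $({\rm F}_k)$
holds. In particular, $\Delta_{n-2}^2=0$ if and only if $\Pi$ satisfies the
fundamental identity. No other $k$ gives this equivalence for all $\Pi$.
\end{theorem}

Only the last sentence remains to be proved. Condition $({\rm F}_{n-1})$, applied
to $\prod_{i\in R}(1-\chi_i)$, makes every double bracket vanish. This is false
already for the Jacobian.

For $k\leq n-3$ we show that (\ref{example}) satisfies $({\rm F}_k)$. It is enough
to test the polynomials $\prod_{i\in C}(1-\chi_i)$ with $|C|\leq k$. Each of them
gives a double bracket antisymmetrized over the functions outside $C$, of which
there are at least $n+2$. In each monomial of a double bracket, one function
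carries two of the $u_a$ and every other function carries one. So at least $n+1$
of the antisymmetrized functions carry a single $u_a$. Two of them must carry the
same one, and the antisymmetrization vanishes. Thus $\Delta_k^2=0$, although the
fundamental identity fails.

Before the passage to jets we did not use the Leibniz rule for the bracket. So
(\ref{ln}) with $k=n-2$ also characterizes Filippov algebras among all
antisymmetric $n$-ary algebras. The idea of tensoring with an auxiliary algebra to
obtain a homotopy Lie algebra belongs to Koszul duality \cite{GK}. Tipton
\cite{Tipton} determined the dual of the Filippov operad, and gave the product
$\partial(a_1\cdots a_n)$, with one derivative, as an example of an algebra over
it. What we have added is the converse statement, the count of $n-2$ derivatives
that it requires, the odd derivative for odd $n$, and the reduction to finitely
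many antifields.

\section{Conclusions}

We have found a necessary and sufficient condition for an open algebra of smooth
transformations to have a nilpotent $\Delta$-operator with finitely many
antifields at each level. The whole tower of higher antibrackets exists precisely
when one binary product exists, obeying the Jacobi identity without antisymmetry.
This covers all Leibniz algebroids whose product is a differential operator, and
among them the Hamiltonian flows of any Nambu-Poisson tensor, whatever its
singularities.

We have also given a precise form to the proposal of \cite{Alfaro} on the most
general Nambu bracket. That bracket is obtained from the top antibracket of an
explicit operator of order $n$, and the fundamental identity is equivalent to the
nilpotency of this operator.

Our space of fields is finite-dimensional, and we have not tried to make the
number of antifields minimal. Outside ${\cal U}$ the sequence (\ref{seq}) need not
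be exact, so the uniqueness theorem of \cite{LLS} for resolutions does not apply
to it. We do not know whether, for a Leibniz algebroid, the tower of Theorem 1 can
always be made to stop after finitely many levels.

\appendix
\section*{Appendix}

Here we state the sign rule and derive eq.~(\ref{square}).

A symbol $\pm$ inside a sum is the Grassmann sign for bringing $x_1\cdots x_p$ to
the order in which the arguments appear. In the second sum of (\ref{Delta}), $x_i$
is brought to the first place.

Absorb a function $f$ into one factor $x_l$ of (\ref{Delta}). By (\ref{leib}), the
first sum acquires a term $\rho(x_i)(f)$ for every $i\neq l$. The second sum
acquires the same term for $i=l$. Hence
\beq
\Delta(fx_1\cdots x_p)=f\Delta(x_1\cdots x_p)
+\sum_i\pm\,\rho(x_i)(f)\;x_1\cdots\widehat{x_i}\cdots x_p~. \label{A1}
\eeq
The result does not depend on $l$, so $\Delta$ is well defined.

Now apply $\Delta$ to (\ref{Delta}), using (\ref{A1}) for the second sum. Terms in
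which two brackets, two divergences, or one of each act on disjoint arguments
cancel in pairs, since these operations are odd. Nested brackets give the right
side of (\ref{square}). The coefficients of the remaining terms are
\beq
\dv\rho\ell_1x~,\qquad
\dv\rho\ell_2(\alpha,\beta)-\rho(\alpha)\,\dv\rho\beta
+\rho(\beta)\,\dv\rho\alpha~.
\eeq
Both vanish, by (\ref{anchor}) and the identity $\dv[u,v]=u\,\dv v-v\,\dv u$. This
proves (\ref{square}).

Finally, by (\ref{A1}), replacing $\mu$ by $e^f\mu$ replaces $\Delta$ by
$e^{-f}\Delta e^f$. The right side of (\ref{square}) does not involve $\mu$.
Therefore $\Delta^2$ commutes with all positive functions of the fields, and hence
with all functions of the fields. Taking the part of (\ref{square}) which is linear
in the antifields, we conclude that $\Jac$ is linear over functions.

\end{document}
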